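\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\hh}{\mathfrak h}
\newcommand{\vac}{\mathbf 1}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Orth}{\operatorname{O}}

\begin{document}

\title{The ranks of holomorphic vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{17B69, 11H56, 81T40}
\keywords{Holomorphic vertex operator algebras, simple currents, Heisenberg commutants, lattices without roots}

\begin{abstract}
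The weight one space of a holomorphic vertex operator algebra of central charge $c$ is a reductive Lie algebra of some rank $r\le c$. In 2024, M\"oller and Rayhaun proposed to study these algebras beyond central charge $24$ through their Heisenberg commutants, which have central charge $c-r$. We prove that for every $c\ge32$ the values taken by $c-r$ are exactly $0$, $8$, $12$ and the integers from $14$ to $c$. The restriction comes from a classification of the strongly rational vertex operator algebras of central charge at most $13$ which have no weight one vectors and whose irreducible modules are all simple currents. There are exactly three nontrivial ones.
\end{abstract}

\maketitle

\section{Introduction}

Holomorphic vertex operator algebras, which have no irreducible module besides themselves, are the counterparts in conformal field theory of even unimodular lattices. Throughout this paper a \emph{VOA} is a strongly rational vertex operator algebra: it is simple, rational, $C_2$-cofinite, self-contragredient and of CFT type. The weight one space $V_1$ of a VOA $V$ is a reductive Lie algebra \cite{DM04a}. We call its rank $r$ the \emph{rank} of $V$, and if $V$ has central charge $c$ we call $c-r$ the \emph{corank}. The corank is the central charge of the \emph{Heisenberg commutant} of $V$, that is, of the commutant in $V$ of a Cartan subalgebra of $V_1$.

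The central charge of a holomorphic VOA is a multiple of $8$. Dong and Mason \cite{DM04a,DM04b} showed that its corank is nonnegative, that the corank vanishes precisely for lattice VOAs, and that it always vanishes when $c\le16$. For $c=24$ the possible Lie algebras $V_1$ were found by Schellekens \cite{Sch93} (see \cite{EMS20}), and the coranks that occur are
$$
0,\ 8,\ 12,\ 14,\ 16,\ 18,\ 20,\ 24.
$$
H\"ohn \cite{Hoe17} and Lam \cite{Lam20} explained this list in terms of the Heisenberg commutants, which for $V_1\neq0$ are eleven cyclic orbifolds attached to isometries of the Leech lattice.

No list of isomorphism classes can be expected in higher central charge, since there are more than $10^9$ even unimodular lattices of rank $32$ \cite{Kin03}. M\"oller and Rayhaun \cite{MR24} proved that two holomorphic VOAs of equal central charge lie in the same hyperbolic genus in the sense of Moriwaki \cite{Mor21} if and only if their Heisenberg commutants are isomorphic, and they proposed to classify these commutants for $c=32$. The same question makes sense for all larger $c$.

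\begin{problem}[cf.\ \cite{MR24}]\label{prob}
Determine the Heisenberg commutants of the holomorphic VOAs of central charge $c\ge32$. In particular, determine which ranks occur.
\end{problem}

Several sources of examples for $c=32$ are given in \cite{MR24}. Ampagouni, Mason and Mertens \cite{AMM26} obtained a Schellekens-type list for a special class of such VOAs, which they call balanced. To exclude a given corank in general one has to rule out VOAs of that central charge with arbitrarily many irreducible modules. Classifications of this kind have recently been completed in central charge one \cite{GR26,Xu26}. In larger central charge the usual method is to glue the unknown VOA into a holomorphic VOA of central charge $24$ (see e.g.\ \cite{Ray24}), and this needs control of the module category in advance.

The irreducible modules of a Heisenberg commutant in a holomorphic VOA are all simple currents. We call a VOA with this property \emph{pointed}. Our first result classifies pointed VOAs of small central charge, without assuming unitarity or any bound on the number of modules. Let $V_L^+$ be the subalgebra of the lattice VOA $V_L$ fixed by a lift of $-1$. Let $K_{12}$ be the Coxeter--Todd lattice, and let $\hat\omega$ be a lift of its scalar isometry $\omega$ of order three.

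\begin{theorem}\label{mth1}
Let $W$ be a pointed VOA of central charge at most $13$ with $W_1=0$. Then $W$ is isomorphic to one of
$$
\CC,\qquad V_{\sqrt2E_8}^+,\qquad V_{\sqrt2D_{12}^+}^+,\qquad V_{K_{12}}^{\hat\omega}.
$$
In particular its central charge is $0$, $8$ or $12$.
\end{theorem}

This solves the first part of Problem \ref{prob} in corank at most $13$, for all $c$ at once. We do not classify the commutants of central charge $14$ or more. The second part of the problem we solve completely.

\begin{theorem}\label{mth2}
Let $c\ge32$ be a multiple of $8$. A holomorphic VOA of central charge $c$ and rank $r$ exists if and only if
$$
c-r\in\{0,8,12\}\cup\{14,15,\dots,c\}.
$$
\end{theorem}

The closest precedent is a theorem on lattices. Koch and Venkov \cite{KV89} defined the defect of an even unimodular lattice as its rank minus the largest number of pairwise orthogonal roots, and showed that a defect below $14$ equals $0$, $8$ or $12$. The defect of $N$ is the corank of $V_N^+$ (Lemma \ref{lem:orbifold}), so their result is a special case of Theorem \ref{mth1}.

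To prove Theorem \ref{mth1} we extend $W$ by simple currents, one prime at a time, until vectors of weight one first appear. At that stage the weight one space is abelian, and its commutant is known by induction. The last extension also comes with an automorphism which fixes every irreducible module. For lattice VOAs this condition is the one in Lam's criterion \cite{Lam20} for a cyclic orbifold to be pointed. In general it forces a certain lattice without roots to be very dense, and few lattices are dense enough.

Section 2 contains the lemmas on lattices and the facts on pointed VOAs that we need. Both theorems are proved in Section 3, along with some consequences. Appendix A records the cosets of three lattices, and Appendix B constructs the lattices used in central charge $32$.

\section{Preliminaries}

\subsection{Lattices without roots}

All lattices are positive definite. We write $x\cdot y$ for the inner product, $x^2$ for the norm, and $L^*$ for the dual of $L$. If $L$ is even, then $D_L=L^*/L$ carries the quadratic form $x^2/2 \bmod\ZZ$, and a \emph{root} is a vector of $L$ of norm $2$. An isometry is \emph{fixed point free} if it fixes no nonzero vector. If $g$ is fixed point free of prime order $p$ on a lattice of rank $r$, then $p-1$ divides $r$ and
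\begin{equation}\label{eq:det}
\det(1-g)=p^{r/(p-1)}.
\end{equation}

The minimal norm of a lattice $L$ of rank $r$ is at most $\gamma_r(\det L)^{1/r}$, where $\gamma_r$ is Hermite's constant. For $r=1,\dots,5$ we have $\gamma_r^r=1,\frac43,2,4,8$, and for $r=4,5$ the bound is attained only by lattices similar to $D_r$ \cite{CS99}. Blichfeldt's inequality $\gamma_r\le\frac2\pi\Gamma(2+\frac r2)^{2/r}$ \cite{Bli14} gives $\gamma_r<2.64$ for even $r\le12$.

We call
$$
(\sqrt2E_8,-1),\qquad(\sqrt2D_{12}^+,-1),\qquad(K_{12},\omega)
$$
the \emph{basic pairs}. In each basic pair $(L,g)$ the lattice $L$ is even of minimal norm $4$, and $L=(1-g)L^*$.

\begin{lemma}\label{lem:basic}
Let $L$ be an even lattice without roots, of rank $1\le r\le13$. Let $g$ be a fixed point free isometry of prime order $p$ with $(1-g)L^*\subset L$. Then $(L,g)$ is a basic pair.
\end{lemma}

\begin{proof}
By \eqref{eq:det} we have $\det L=[L^*:L]\le p^{r/(p-1)}$. If $p\ge5$, then $r$ is even and $4\le\gamma_r\,5^{1/4}<2.64\cdot1.5$, which is false.

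Thus $p\in\{2,3\}$, and $\mathcal O=\ZZ[g]$ is $\ZZ$ or the ring of Eisenstein integers. Let $\langle\,,\rangle$ be the symmetric, respectively Hermitian, form with $\langle x,x\rangle=x^2/2$, and denote duals for this form by $\#$. In both cases $L^\#=(1-g)L^*$. Hence $L^\#\subset L$, which means that $L^\#$ is integral for $\langle\,,\rangle$.

Let $N$ be a maximal integral $\mathcal O$-lattice containing $L^\#$, so that $N\subset N^\#\subset L$. Every $x\in N^\#$ has $\langle x,x\rangle\in\ZZ$, so $N+\mathcal Ox$ is integral and $x\in N$. Therefore $N$ is unimodular over $\mathcal O$. It has no vector with $\langle x,x\rangle=1$, because $L$ has no roots. The only such lattices of rank at most $13$ over $\ZZ$ are $E_8$ and $D_{12}^+$ \cite{Kne57}. The only one of rank at most $6$ over the Eisenstein integers is the Coxeter--Todd lattice \cite{Fei78}. So $(N,g)$, with the original inner product, is a basic pair.

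By Appendix A, every coset of $N$ in $N^*$ contains a vector of norm less than $4$. Since $N\subset L\subset N^*$ and the nonzero vectors of $L$ have norm at least $4$, we conclude that $L=N$.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $(L,g)$ be a basic pair. An isometry $a$ of $L$ which commutes with $g$ and acts trivially on $D_L$ is a power of $g$.
\end{lemma}

\begin{proof}
Multiplication by $1-g$ shows that $a$ acts trivially on $L/(1-g)L$. Let $x\in L$ have norm $4$. The vectors $ax-g^jx$ lie in $(1-g)L$, and their average norm is $8$ because $\sum_jg^jx=0$. The minimal norm of $(1-g)L$ is $16$ or $12$, so $ax=g^jx$ for some $j$. The subspaces $\ker(a-g^j)$ are pairwise orthogonal. In all three cases the minimal vectors span the ambient space and cannot be split into two nonempty mutually orthogonal sets. Hence $j$ does not depend on $x$.
\end{proof}

\begin{lemma}\label{lem:D4}
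Let $L$ be an even lattice without roots, of rank $1\le r\le5$, and let $g$ be a fixed point free isometry of prime order $p$. Suppose that $K$ is a lattice with $(1-g)L^*\subset K$ and $2K\subset L$, and that the norm of every nonzero vector of $K$ is an integer greater than $1$. Then $g=-1$, $L\cong\sqrt2D_4$ and $K=2L^*$.
\end{lemma}

\begin{proof}
By \eqref{eq:det} we have $\det L\cdot\det K\le p^{2r/(p-1)}$, with equality only if $K=(1-g)L^*$. Therefore
\begin{equation}\label{eq:hermite}
8\le\min(L)\min(K)\le\gamma_r^2(\det L\cdot\det K)^{1/r}\le\gamma_r^2\,p^{2/(p-1)}.
\end{equation}
If $p$ is odd, then $r\in\{2,4\}$ and the right side is at most $6$. So $p=2$, $g=-1$ and $\gamma_r^2\ge2$, which leaves $r=4$ and $r=5$. For $r=4$ equality holds throughout \eqref{eq:hermite}, and the claim follows.

Suppose that $r=5$. Since $4L^*\subset2K\subset L$, the determinant of $L$ is a power of $2$. Hermite's bound for $L$ gives $\det L\ge128$. Applied to $2L^*\subset K$ it gives $4^5/\det L\ge4$. So $\det L$ is $128$ or $256$, and one of the two bounds is attained. In the first case $L\cong\sqrt2D_5$, and $2L^*\cong\sqrt2D_5^*$ has a vector of norm $5/2$. In the second case $2L^*\cong D_5$, and $L\cong2D_5^*$ has a vector of norm $5$. Both contradict the hypotheses.
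\end{proof}

\subsection{Pointed vertex operator algebras}

The modules of a VOA form a modular tensor category \cite{Hua08}. If $V$ is pointed, its irreducible modules $V^\gamma$ are indexed by a finite abelian group $D_V$, with $V^0=V$ and $V^\gamma\boxtimes V^\delta\cong V^{\gamma+\delta}$. Let $h(\gamma)$ be the conformal weight of $V^\gamma$. The balancing identity and $h(-\gamma)=h(\gamma)$ give
\begin{equation}\label{eq:quadratic}
h(k\gamma)\equiv k^2h(\gamma)\pmod\ZZ.
\end{equation}
In particular $h(\gamma)$ is rational.

The theory of simple current extensions is usually stated under the assumption that these weights are positive (see \cite{Moe18,MR24} for results on this assumption). We check that it holds here.

\begin{lemma}\label{lem:positive}
If $V$ is pointed, then $h(\gamma)>0$ for all $\gamma\ne0$.
\end{lemma}

\begin{proof}
Choose $\gamma\neq0$ with $h=h(\gamma)$ minimal, and suppose that $h\le0$. If $h=0$, put $U=V$ and $J=V^\gamma$. If $h<0$, take a vector $\alpha$ with $\alpha^2/2=-h$ and a positive integer $n$ with $n\gamma=0$ and $nh\in\ZZ$, and put
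$$
L=\ZZ n\alpha,\qquad U=V\otimes V_L,\qquad J=V^\gamma\otimes V_{\alpha+L}.
$$
In either case $J\not\cong U$ is a simple current of conformal weight $0$, of some finite order $m$. By \eqref{eq:quadratic} and the minimality of $h$, every fusion power $J^k$ has nonnegative integral conformal weight.

Since all the $J^k$ have trivial twist, their fusion intertwining operators make $X=\bigoplus_{k=0}^{m-1}J^k$ a vertex operator superalgebra, possibly purely even \cite{CKL20}. It has no vectors of negative weight, so $u_jv=0$ for $u,v\in X_0$ and $j\ge0$. Hence $X_0$ generates a supercommutative associative algebra, with product $uv=u_{-1}v$ and derivation $L_{-1}$.

The module $J^{m-1}$ is contragredient to $J$. By the symmetries of intertwining operators \cite[\S5]{FHL93}, the product $J_0\times(J^{m-1})_0\to U_0=\CC\vac$ is a nonzero multiple of the natural pairing. So some $a\in J_0$ is invertible. It is even, because odd elements have square zero. Applying $L_{-1}$ to $a^m\in\CC\vac$ gives $ma^{m-1}L_{-1}a=0$, and hence $L_{-1}a=0$. But a nonzero vector killed by $L_{-1}$ generates a copy of the vacuum module \cite[\S3]{Li94}. This contradicts $J\not\cong U$.
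\end{proof}

It follows that the effective central charge of a pointed VOA equals its central charge $c$. By \cite{DM04a} we therefore have $c>0$ unless $V=\CC$. We say that an automorphism is \emph{inert} if it fixes the isomorphism class of every irreducible module.

\begin{proposition}[{\cite[\S\S3--4]{EMS20}, \cite{DM04a,Yam04}}]\label{prop:ext}
Let $V$ be pointed of central charge $c$.
\begin{enumerate}
\item The function $q=h\bmod\ZZ$ is a nondegenerate quadratic form on $D_V$. The number $c$ is an integer, congruent modulo $8$ to the signature of $q$.
\item Let $H\subset D_V$ be an isotropic subgroup, i.e.\ $q|_H=0$. Then $V[H]=\bigoplus_{\eta\in H}V^\eta$ has a structure of $H$-graded VOA extending $V$, unique up to isomorphism. It is pointed, and its irreducible modules are the sums $\bigoplus_{\eta\in H}V^{\gamma+\eta}$, one for each $\gamma\in H^\perp/H$.
\end{enumerate}
\end{proposition}

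The character group $\hat H$ acts faithfully on $V[H]$ with fixed subalgebra $V$. These automorphisms are inert, since an irreducible $V[H]$-module is determined by its restriction to $V$. The fixed subalgebra of a subgroup $A\subset\hat H$ is $V[H']$, where $H'\subset H$ is the common kernel of $A$.

\subsection{Heisenberg commutants}

Let $X$ be a VOA and let $\hh\subset X_1$ be a Cartan subalgebra. Let $C$ be the commutant of $\hh$ in $X$.

\begin{proposition}[{\cite{Mas14}, \cite[Corollary 4.13]{CKLR19}, \cite[Proposition 2.14]{MR24}}]\label{prop:coset}
The commutant $C$ is a VOA with $C_1=0$, and its central charge is the corank of $X$. The commutant of $C$ is a lattice VOA $V_L$ with $L\otimes\CC=\hh$. There are a lattice $K$ with $L\subset K\subset L^*$ and an injective homomorphism $\phi$ from $K/L$ to the group of simple currents of $C$ such that
\begin{equation}\label{eq:decomp}
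X=\bigoplus_{\lambda\in K/L}V_{\lambda+L}\otimes C^{\phi(\lambda)}.
\end{equation}
\end{proposition}

Suppose from now on that $X$ is pointed. Then $C$ is pointed too. Indeed, let $M$ be an irreducible $C$-module. Its monodromy with the $C^{\phi(\lambda)}$ is a character of $K/L$, and this is cancelled by the monodromy of a suitable $V_{\mu+L}$. So $V_{\mu+L}\otimes M$ induces an $X$-module, which is irreducible because $K/L$ acts freely on $D_L$ (see \cite[\S4.3]{CKM24}). The induced module is thus a simple current. Induction preserves Frobenius--Perron dimensions, so $M$ is a simple current.

Consequently $X=(V_L\otimes C)[G]$, where $G\subset D_L\oplus D_C$ is the graph of $\phi$. In particular
\begin{equation}\label{eq:glue}
q(\phi(\lambda))\equiv-\lambda^2/2\pmod\ZZ,\qquad\lambda\in K.
\end{equation}
An automorphism $g$ of $X$ which preserves $\hh$ also preserves $V_L$ and $C$. It therefore acts on $D_L$ and $D_C$, by twisting modules with $g^{-1}$. This action preserves conformal weights.

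\begin{lemma}\label{lem:key}
Let $X$ be pointed, and keep the notation above.
\begin{enumerate}
\item If $X_1=\hh$, then $\lambda^2/2+h(\phi(\lambda))\neq1$ for all nonzero $\lambda\in K$. In particular $L$ has no roots.
\item The projections $G^\perp\to D_L$ and $G^\perp\to D_C$ are surjective. If $g$ is inert and preserves $\hh$, then $(1-g)L^*\subset K$ and
\begin{equation}\label{eq:action}
g\delta=\delta-\phi\big((1-g)\mu\big)\qquad\text{for all }(\mu,\delta)\in G^\perp.
\end{equation}
\item The automorphisms of $X$ which are trivial on $\hh$ and on $C$ form the torus $T=\Hom(K,\CC^\times)$. If $g$ preserves $\hh$ and is fixed point free on $\hh$, then every element of $Tg$ is conjugate to $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise the product of $e^\lambda$ with a lowest weight vector of $C^{\phi(\lambda)}$ would lie in $X_1$ but not in $\hh$.

(2) The projections are surjective because $G$ meets each of the two summands trivially. The irreducible $X$-modules correspond to the cosets of $G$ in $G^\perp$. Since $g$ fixes each of them, $(\mu-g\mu,\delta-g\delta)\in G$ for all $(\mu,\delta)\in G^\perp$. This gives both assertions.

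(3) The $\hh$-weight spaces of $X$ are indexed by $K$, and each is irreducible under the subalgebra generated by $\hh$ and $C$. An automorphism which is trivial on this subalgebra acts on each weight space by a scalar. The scalars form a character of $K$ because $X$ is simple, and conversely every character defines an automorphism. If $1-g$ is invertible on $\hh$, then $t\mapsto tgt^{-1}g^{-1}$ is an isogeny of $T$, so it is surjective.
\end{proof}

\subsection{The three orbifolds}

Let $(L,g)$ be a basic pair, with $g$ of order $p$. By Lemma \ref{lem:key}(3) the lifts $\hat g$ of $g$ to $V_L$ are all conjugate; they have order $p$. Lam \cite{Lam20} proved that $V_L^{\hat g}$ is pointed whenever $(1-g)L^*\subset L$. We obtain the three nontrivial VOAs of Theorem \ref{mth1}, which we call the \emph{basic orbifolds}. For the first of them, Griess \cite{Gri98} and Shimakura \cite{Shi04} showed that
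\begin{equation}\label{eq:aut}
D_C\cong(\ZZ/2)^{10}\quad\text{and}\quad\Aut(C)\stackrel{\sim}{\longrightarrow}\Orth(D_C),\qquad C=V_{\sqrt2E_8}^+.
\end{equation}

Every irreducible module of a basic orbifold is an eigenspace of $\hat g$ in an irreducible untwisted or twisted $V_L$-module \cite{DRX17}. We say that it \emph{lies over} $\lambda+L$ if it is contained in $V_{\lambda+L}$. The fusion product of modules over $\lambda+L$ and $\mu+L$ lies over $\lambda+\mu+L$. For $L=\sqrt2D_{12}^+$, we call a module \emph{exceptional} if it lies over $v/\sqrt2+L$ for some $v\in D_{12}$ with exactly six odd coordinates.

\begin{lemma}\label{lem:weights}
Let $C$ be a basic orbifold. Let $\gamma\in D_C$ satisfy $q(\gamma)=-1/n$ for an integer $n\ge2$. Then either $h(\gamma)=1-1/n$, or $C=V^+_{\sqrt2D_{12}^+}$, $n=2$ and $\gamma$ is exceptional. Exceptional modules have conformal weight $3/2$.
\end{lemma}

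\begin{proof}
The modules over $L$ itself have integral weight. The group $\langle g\rangle$ permutes the minimal vectors of any other coset freely, so each module over that coset has weight equal to half its minimal norm. By Appendix A these weights are
$$
\tfrac12,\,1\ \ (\sqrt2E_8),\qquad\tfrac12,\,\tfrac34,\,1,\,\tfrac54,\,\tfrac32\ \ (\sqrt2D_{12}^+),\qquad\tfrac23,\,1,\,\tfrac43\ \ (K_{12}),
$$
and $\frac32$ occurs precisely for the exceptional modules.

An irreducible twisted module has conformal weight $\rho=\frac12$, $\frac34$, $\frac23$ respectively. Its $\hat g$-eigenspaces are the parts on which $L_0\equiv\rho+j/p$ modulo $\ZZ$, for $0\le j<p$. In each case only $j=0$ gives a class of the form $-1/n$ with $n\ge2$, and then $\rho=1-1/n$.
\end{proof}

\section{Proofs of the main theorems}

We begin by showing that simple current extensions eventually produce vectors of weight one.

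\begin{lemma}\label{lem:currents}
Let $W$ be pointed of central charge $1\le c\le13$, and let $H\subset D_W$ be a maximal isotropic subgroup. Then $W[H]_1\ne0$.
\end{lemma}

\begin{proof}
The form $D=H^\perp/H$ has no nonzero isotropic element. Write $-D$ for the same group with the negated form. For large $j$ there is an even lattice $M_1$ of rank $16-c+8j$ with $D_{M_1}\cong-D$ \cite[Corollary 1.10.2]{Nik80}, and $M_1$ is a maximal even lattice. Since $16-c\ge3$, the Hasse--Minkowski theorem gives an orthogonal splitting $M_1\otimes\QQ\cong Y\oplus(E_8^{j}\otimes\QQ)$. Let $M$ be a maximal even lattice in $Y$. Then $M\oplus E_8^j$ and $M_1$ are maximal in the same space, so they lie in the same genus \cite[91:2]{OM63}. Thus $M$ has rank $16-c$ and $D_M\cong-D$.

The graph of an anti-isometry $D_M\to D$ extends $V_M\otimes W[H]$ to a holomorphic VOA $V$ of central charge $16$. By \cite{DM04b}, $V_1$ is semisimple of rank $16$. The toral subalgebra $M\otimes\CC$ has centralizer $(M\otimes\CC)\oplus W[H]_1$ in $V_1$, and this centralizer contains a Cartan subalgebra. Hence $\dim W[H]_1\ge c$.
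\end{proof}

Call $(X,g)$ an \emph{admissible pair} if $X$ is a pointed VOA with $X_1\neq0$ and $g$ is an inert automorphism of prime order which is fixed point free on $X_1$.

\begin{proposition}\label{prop:step}
Let $c\le13$, and assume that Theorem \ref{mth1} holds in all central charges less than $c$. If $(X,g)$ is an admissible pair of central charge $c$, then $X^g$ is a basic orbifold.
\end{proposition}

\begin{proof}
A Lie algebra with a fixed point free automorphism of prime order is nilpotent \cite{Jac55}. Since $X_1$ is reductive, it is abelian. Put $\hh=X_1$ and $r=\dim\hh\ge1$, and decompose $X$ as in \eqref{eq:decomp}. By Lemma \ref{lem:key}, $L$ has no roots and $(1-g)L^*\subset K$. The commutant $C$ is pointed, with $C_1=0$ and central charge $c-r<c$. By assumption there are three cases.

\smallskip
\emph{Case 1: $C=\CC$.} Here $K=L$ and $X=V_L$. By Lemma \ref{lem:basic} the pair $(L,g)$ is basic, so $X^g$ is a basic orbifold.

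\smallskip
\emph{Case 2: $C\cong V^+_{\sqrt2E_8}$.} Here $r\le5$. We have $2K\subset L$ because $K/L$ embeds in $(\ZZ/2)^{10}$. By \eqref{eq:glue} all norms in $K$ are integers. If $\lambda\in K$ had norm $1$, then $h(\phi(\lambda))=\frac12$ by Lemma \ref{lem:weights}, contrary to Lemma \ref{lem:key}(1). Lemma \ref{lem:D4} now shows that $g=-1$ on $\hh$, that $L\cong\sqrt2D_4$ and that $K=2L^*$. In particular $c=12$.

We claim that up to isomorphism at most one admissible pair falls under this case. By \eqref{eq:glue} and Witt's theorem, any two choices of $\phi:K/L\to D_C$ differ by an element of $\Orth(D_C)$. By \eqref{eq:aut} this element is induced by an automorphism of $C$. So $X$ is unique by Proposition \ref{prop:ext}. Formula \eqref{eq:action} determines the action of $g$ on $D_C$, and by \eqref{eq:aut} this determines $g$ on $C$. Lemma \ref{lem:key}(3) then determines $g$ up to conjugacy, which proves the claim.

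It remains to exhibit one such pair. Let $P=\sqrt2D_{12}^+$ and $P_1=P+\ZZ v/\sqrt2$, where $v=(1^4,0^8)$. The lattice $P_1$ is even and contains $P$ with index $2$. Its roots are the eight vectors $(\pm1,\pm1,\pm1,\pm1,0^8)/\sqrt2$ with an even number of minus signs. So $V_{P_1}^+$ is a simple current extension of $V_P^+$ of order $2$, with weight one space of dimension $4$. Together with the involution fixing $V_P^+$ it forms an admissible pair. Its Heisenberg commutant has central charge $8$, so this pair falls under Case 2. Therefore $X^g\cong V_P^+$.

\smallskip
\emph{Case 3: $C$ is a basic orbifold of central charge $12$.} We show that this cannot occur. We have $r=1$, so $g=-1$ on $\hh$ and $L=\ZZ\alpha$ with $\alpha^2=2n$ and $n\ge2$. The vector $\lambda=\alpha/n$ lies in $2L^*\subset K$, and $\lambda^2/2=1/n$. Put $\gamma=\phi(\lambda)$. Then $q(\gamma)=-1/n$, but $h(\gamma)\neq1-1/n$ by Lemma \ref{lem:key}(1). By Lemma \ref{lem:weights}, $C=V_P^+$, $n=2$ and $\gamma$ is exceptional. Note that $2\gamma=0$.

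Let $\gamma$ lie over $w/\sqrt2+P$, where $w\in D_{12}$ has six odd coordinates. Choose $i$ and $j$ with $w_i$ odd and $w_j$ even, and let $\delta$ lie over $(e_i+e_j)/\sqrt2+P$. Then $h(\delta)=\frac12$. The vector $w+e_i+e_j$ again has six odd coordinates, so $h(\gamma+\delta)=\frac32$. The pairing of $\gamma$ with $\delta$ is therefore
$$
q(\gamma+\delta)-q(\gamma)-q(\delta)=\tfrac12.
$$
Choose $\mu\in L^*=\ZZ\lambda/2$ with $(\mu,\delta)\in G^\perp$. Then $\mu\cdot\lambda\equiv\frac12$ modulo $\ZZ$. As $\lambda^2=1$, the vector $(1-g)\mu=2\mu$ is an odd multiple of $\lambda$. Now \eqref{eq:action} gives $g\delta=\delta+\gamma$. This is impossible, since $g$ preserves conformal weights.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mth1}]
We use induction on the central charge $c$, which is an integer. If $c\le0$ then $W=\CC$, so let $1\le c\le13$.

Choose a chain $0=H_0\subset H_1\subset\dots\subset H_m$ of isotropic subgroups of $D_W$, with successive quotients of prime order and with $H_m$ maximal. By Lemma \ref{lem:currents} there is an index $i$ with $W[H_i]_1=0$ and $W[H_{i+1}]_1\neq0$. The VOA $W[H_{i+1}]$ and a nontrivial character of $H_{i+1}/H_i$ form an admissible pair. By Proposition \ref{prop:step} we have $W[H_i]\cong V_L^{\hat g}$ for a basic pair $(L,g)$. We must show that $H_i=0$.

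The VOA $V_L$ is a simple current extension of $V_L^{\hat g}$. We may therefore identify it with $W[H]$ for an isotropic subgroup $H\supset H_i$. The abelian group $A=\hat H$ acts faithfully on $V_L$ by inert automorphisms. It contains $\hat g$, and $V_L^A=W$. Since $L$ has no roots, $A$ preserves $\hh=L\otimes\CC=(V_L)_1$.

Let $A_0$ be the subgroup acting trivially on $\hh$. By Lemma \ref{lem:key}(3), $V_L^{A_0}=V_{M}$ for a sublattice $M\subset L$ of index $|A_0|$. This fixed subalgebra has the form $W[H']$, and $\hat g$ acts on it by a character of $H'$. So $\hat g$ is inert on $V_M$, and Lemma \ref{lem:key}(2) gives
$$
L=(1-g)L^*\subset(1-g)M^*\subset M.
$$
Hence $A_0$ is trivial and $A$ embeds in $\Orth(L)$. Its elements commute with $g$ and act trivially on $D_L$. By Lemma \ref{lem:kernel} we have $A=\langle\hat g\rangle$, and so $W=V_L^{\hat g}$.
\end{proof}

We note three consequences.

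\begin{corollary}\label{cor:corank}
The corank of a pointed VOA is $0$, $8$, $12$ or an integer at least $14$. Every pointed VOA of central charge less than $8$ is a lattice VOA.
\end{corollary}

\begin{proof}
Apply Theorem \ref{mth1} to the Heisenberg commutant $C$. If $C=\CC$, then \eqref{eq:decomp} reduces to $X=V_L$.
\end{proof}

\begin{corollary}
Let $c\ge24$ be a multiple of $8$. The holomorphic VOAs of central charge $c$ and corank at most $13$ form exactly four hyperbolic genera. Those of corank $8$ correspond bijectively, up to isomorphism, to the even lattices of rank $c-8$ with discriminant form $2_{\mathrm{II}}^{+10}$.
\end{corollary}

\begin{proof}
The four VOAs of Theorem \ref{mth1} all occur as commutants for $c=24$ \cite{Hoe17,Lam20}, and tensoring with $V_{E_8}$ does not change the commutant. The first claim now follows from the description of hyperbolic genera in \cite{MR24}.

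The VOA \eqref{eq:decomp} is holomorphic if and only if $G^\perp=G$, that is, if and only if $K=L^*$ and $\phi$ is an anti-isometry onto $D_C$. For $C=V^+_{\sqrt2E_8}$ we have $D_C=2_{\mathrm{II}}^{+10}$. Every lattice $L$ with this discriminant form yields a holomorphic VOA, in which $L\otimes\CC$ is a Cartan subalgebra because $C_1=0$. By \eqref{eq:aut} the result does not depend on $\phi$. It determines $L$, since Cartan subalgebras are conjugate under inner automorphisms.
\end{proof}

\begin{corollary}
Let $V$ be holomorphic of central charge $c$, and let $g\in\Aut(V)$ have finite order. Then the rank of the Lie algebra $V_1^g$ is $c$, $c-8$, $c-12$ or at most $c-14$.
\end{corollary}

\begin{proof}
The fixed subalgebra $V^g$ is a VOA \cite{CM16}, and it is pointed \cite[\S5]{EMS20}.
\end{proof}

We turn to existence. Say that an even unimodular lattice $N$ has \emph{type $r$} if it contains $r$ pairwise orthogonal roots whose orthogonal complement contains no roots.

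\begin{lemma}\label{lem:orbifold}
If $N$ has rank $c$ and type $r$, then $V_N^+$ has rank $r$. If moreover $c\ge24$, then there is a holomorphic VOA of central charge $c$ and rank $r$.
\end{lemma}

\begin{proof}
Let $\alpha_1,\dots,\alpha_r$ be the given roots, and let $\mathfrak a$ be their orthogonal complement in $N\otimes\CC$. They define $r$ commuting copies of $\mathfrak{sl}_2$ in $(V_N)_1$. In each copy the lift of $-1$ fixes a one-dimensional toral subalgebra. Let $\mathfrak t$ be the sum of these.

An element of $\mathrm{SL}_2(\CC)^r$ conjugates $\mathfrak t$ to $\bigoplus\CC\alpha_i$ and fixes $\mathfrak a$ pointwise. No root is orthogonal to all the $\alpha_i$, so the centralizer of $\mathfrak t$ in $(V_N)_1$ is $\mathfrak t\oplus\mathfrak a$. Its intersection with $(V_N^+)_1$ is $\mathfrak t$. Thus $\mathfrak t$ is a Cartan subalgebra of $(V_N^+)_1$.

The $\ZZ/2$-orbifold of $V_N$ is a holomorphic VOA, obtained by adding to $V_N^+$ the integral weight part of the twisted module \cite{DGM90,EMS20}. The twisted module has conformal weight $c/16>1$, so the weight one space is unchanged.
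\end{proof}

\begin{proof}[Proof of Theorem \ref{mth2}]
A holomorphic VOA is pointed, so the condition is necessary by Corollary \ref{cor:corank}.

For $c=32$ we need the ranks $0\le r\le18$ and $r=20,24,32$. Appendix B gives a lattice of each of these types, and Lemma \ref{lem:orbifold} applies. Tensoring with $V_{E_8}$ raises both $c$ and $r$ by $8$. By induction it therefore suffices to find a lattice of rank $c$ and type $r$ whenever $c\ge40$ and $0\le r\le7$.

Put $n=c-r\ge33$, and consider the genus of even lattices $L$ of rank $n$ with discriminant form $-D_{A_1^r}$. It is nonempty by \cite[Corollary 1.10.2]{Nik80}. If it contains a lattice without roots, then gluing this lattice to $A_1^r$ gives an even unimodular lattice of type $r$.

By Siegel's formula \cite{Sie35}, the weighted average number of roots in the genus is
$$
\frac{f(n)}{2^{r/2}}\sum_{m=1}^\infty\frac1{m^n}\sum_{a\in(\ZZ/m)^\times}\ \sum_{x\in L/mL}e^{2\pi ia(x^2/2-1)/m},\qquad f(n)=\frac{(2\pi)^{n/2}}{\Gamma(n/2)}.
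$$
The radical of the bilinear form on $L/mL$ has at most $\det L=2^r$ elements. So the innermost sum has absolute value at most $m^{n/2}2^{r/2}$, and the average is at most
$$
f(n)\Big(2^{-r/2}+\sum_{m\ge2}m^{1-n/2}\Big)<f(n)\big(2^{-r/2}+10^{-3}\big).
$$
We have $f(33)<3$, $f(34)<1.8$ and $f(n+2)=4\pi f(n)/n$, so that $f(n)<1.8$ for all $n\ge34$. The case $n=33$ arises only for $r=7$. The average is therefore always less than $2$. Since roots come in pairs $\pm\alpha$, some lattice in the genus has none.
\end{proof}

In particular, every integer $d\ge14$ is the central charge of a pointed VOA with no vectors of weight one.

\section*{Appendix A: Data for Theorem \ref{mth1}}

For each basic pair we list the minimal norms of the nonzero cosets of $L$ in $L^*$.

\bigskip
\noindent\textbf{The lattice $\sqrt2E_8$.} The cosets are $v/\sqrt2+L$ with $v\in E_8/2E_8$. Every nonzero class has a representative with $v^2=2$ or $4$ \cite[Chapter 4]{CS99}.

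Minimal norms: $1,\ 2$.

\bigskip
\noindent\textbf{The lattice $\sqrt2D_{12}^+$.} The cosets are $v/\sqrt2+L$ with $v\in D_{12}^+/2D_{12}^+$, and $v^2\bmod4$ depends only on the class. The lattice $2D_{12}^+$ is generated by $2D_{12}$ and $(1^{12})$.

If $v$ has half-integral coordinates, then modulo $2D_{12}$ they can all be made $\pm\frac12$, apart from at most one equal to $\pm\frac32$. The minimum of $v^2$ is then $3$ or $5$.

If $v\in D_{12}$, its set $S$ of odd coordinates has even size, and the class determines $S$ up to complement. We may assume that $|S|\le6$. If $S$ is nonempty, the class has a representative with entries $\pm1$ on $S$ and $0$ elsewhere, and the minimum of $v^2$ is $|S|$. If $S$ is empty, the only nonzero class is that of $(2,0^{11})$.

Minimal norms: $1,\ \frac32,\ 2,\ \frac52,\ 3$. The value $3$ occurs exactly when $|S|=6$.

\bigskip
\noindent\textbf{The lattice $K_{12}$.} The dual is isometric to $K_{12}/\sqrt3$, so its nonzero norms lie in $\frac23\ZZ$ and are at least $\frac43$. The covering radius of $K_{12}$ is $\sqrt{8/3}$ \cite[Chapter 4]{CS99}.

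Minimal norms: $\frac43,\ 2,\ \frac83$.

\section*{Appendix B: Data for Theorem \ref{mth2}}

We give an even unimodular lattice of rank $32$ and type $r$ for each required value of $r$. Put $d=32-r$. Suppose that $L$ is even and $2L^*\subset L$. Then $D_L$ is determined by $\det L$, the rank of $L$ modulo $8$, and whether or not all norms in $L^*$ are integers \cite[Theorem 3.6.2]{Nik80}.

\bigskip
\noindent\textbf{Types $0\le r\le9$.} King \cite[Table 1]{Kin03} showed that the lattices of rank $32$ with root system $A_1^r$ have positive mass for each of these $r$.

\bigskip
\noindent\textbf{Types $10\le r\le15$.} Here $17\le d\le22$. Choose $24-d$ coordinates of the extended binary Golay code; if $d=17$, choose them so that they do not lie in an octad. Let $\mathcal C\subset\mathbb F_2^d$ consist of the codewords vanishing at these coordinates. The Golay code is self-dual of minimal weight $8$. Hence $\mathcal C$ has dimension $d-12\ge5$, and no coordinate vanishes identically on $\mathcal C$.

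Given a nonempty set of coordinates, averaging over the nonzero codewords shows that some codeword is nonzero on more than half of them. Choosing words successively leaves at most $10$, $4$, $1$ and finally $0$ coordinates uncovered. So there are linearly independent words $c_1,\dots,c_4\in\mathcal C$ whose supports cover all $d$ coordinates. Lift them to $x_1,\dots,x_4\in\ZZ^d$. The products $x_i\cdot x_j$ are even. By linear independence we can add even vectors to $x_2,x_3,x_4$ in turn so that all $x_i\cdot x_j$ are divisible by $4$. Put $v_i=x_i/\sqrt2$ and
$$
P=\{x/\sqrt2:\ x\in\ZZ^d,\ x\bmod2\in\mathcal C\},\qquad L=\{u\in P:\ u\cdot v_i\in2\ZZ\ \text{ for }1\le i\le4\}.
$$

The lattice $P$ is even of determinant $2^{24-d}$, and $2P^*\subset P$. Its only roots are the vectors $\pm\sqrt2e_k$. None of these lies in $L$, because the $c_i$ cover all coordinates. The index of $L$ in $P$ is $16$, so $\det L=2^r$. Moreover $2L^*=2P^*+\sum\ZZ v_i\subset L$.

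The all-ones word is not in $\mathcal C$, so $\mathcal C^\perp$ contains a word $y$ of odd weight. The vector $y/\sqrt2\in L^*$ has nonintegral norm. Therefore $D_L\cong-D_{A_1^r}$, and gluing $L$ to $A_1^r$ gives a lattice of type $r$.

\bigskip
\noindent\textbf{Types $r=16,17,18,20$.} Let $N_d$ be $(D_8^2)^+$, $A_{15}^+$, $(E_7^2)^+$, $D_{12}^+$ respectively. This is an odd unimodular lattice of rank $d$ with no vectors of norm $1$ \cite{Kne57}. Put
$$
L=\sqrt2N_d,\qquad R=D_4^{16-d}\oplus A_1^{3d-32}.
$$
Then $L$ has no roots, while $R$ has rank $r$ and contains $r$ pairwise orthogonal roots. Both discriminant groups are $(\ZZ/2)^d$, and both dual lattices have vectors of nonintegral norm. So $D_L\cong-D_R$, and gluing $L$ to $R$ gives a lattice of type $r$.

\bigskip
\noindent\textbf{Types $r=24,32$.} The sum of $E_8$ and the Niemeier lattice with root system $A_{15}D_9$ has type $8+8+8=24$. The lattice $E_8^4$ has type $32$.

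\end{document}
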